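\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{con}{Conventions}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Spec}{Spec}
\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}

\title[Severi's problem beyond general type]{Severi's finiteness problem beyond general type: rigidity, descent, K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

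\begin{document}

\begin{abstract}
Severi's finiteness theorem for curves extends to all dimensions for targets of general type, and it fails for abelian varieties. We study the targets that lie in between. We prove that a projective variety in characteristic zero admits surjective morphisms onto only finitely many K3 surfaces, with no restriction on the degree of the morphism or on the polarization. The same holds for hyperk\"ahler varieties of a given deformation type with $b_2\geq 5$. We then settle Severi's problem for minimal non-ruled surfaces: finiteness holds as soon as the surfaces of Euler number zero are excluded. The main step is a descent theorem, proved with Ricci-flat metrics: all surjective morphisms from a given variety onto simply connected Calabi--Yau varieties are defined over a single finitely generated field.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to extend Severi's finiteness theorem to targets which are not of general type, and in particular to K3 surfaces.

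\begin{definition}
Let $Y$ be a projective variety over an algebraically closed field $k$ of characteristic zero. A projective variety $X$ over $k$ is an \emph{image} of $Y$ if there is a surjective morphism $Y\to X$. Images are counted up to isomorphism of varieties.
\end{definition}

De Franchis and Severi proved that the function field of a curve has only finitely many subfields of genus at least two containing $k$; see \cite{Kani}. Kobayashi and Ochiai \cite{KO} proved that there are only finitely many dominant rational maps from $Y$ to a fixed variety of general type. For varying targets, the results of Maehara \cite{Maehara} and Tsai \cite{Tsai} were completed by the boundedness of pluricanonical maps, due to Hacon--McKernan, Takayama and Tsuji. The outcome is the following theorem; see \cite{HM}.

\begin{theorem}[Iitaka--Severi finiteness]\label{thm:IS}
A complex projective variety rationally dominates only finitely many varieties of general type, up to birational equivalence.
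\end{theorem}

Bartsch, Javanpeykar and Rousseau \cite{BJR} recently extended this to maps whose orbifold base is of general type. Some restriction is needed, since an elliptic curve has infinitely many images. In dimension one, elliptic curves are the only exception. From dimension two on, there are varieties which are neither of general type nor built from abelian varieties, and one is led to the following problem.

\begin{problem}[Severi's problem beyond general type]\label{prob}
Which classes of smooth projective varieties with nef canonical bundle contain only finitely many images of any given projective variety?
\end{problem}

As far as we know, the answer was not known for K3 surfaces. Surjective morphisms onto a K3 surface are rigid \cite{HKP}, but they need not form a bounded family, even modulo automorphisms of the target (Example \ref{ex:maps}). The degree bounds of \cite{ARV} concern varieties with $b_2=1$. Moreover, the statement for rational maps is false (Example \ref{ex:kummer}).

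\subsection{Finiteness of images}

Our first result answers Problem \ref{prob} for K3 surfaces.

\begin{theorem}\label{thm:K3}
Let $Y$ be a projective variety over $k$. Then only finitely many K3 surfaces are images of $Y$.
\end{theorem}

This is the essential case of the following solution of Problem \ref{prob} in dimension two.

\begin{theorem}\label{thm:surfaces}
Let $Y$ be a projective variety over $k$. Then only finitely many smooth projective surfaces $X$ with $K_X$ nef and $c_2(X)\neq 0$ are images of $Y$.
\end{theorem}

The condition on $c_2$ cannot be dropped (Example \ref{ex:isogeny}). In higher dimensions we obtain the following.

\begin{theorem}\label{thm:HK}
Let $Y$ be a projective variety over $\CC$, and fix a deformation type of hyperk\"ahler manifolds with $b_2\geq 5$. Then only finitely many hyperk\"ahler varieties of this type are images of $Y$.
\end{theorem}

Since the dimension of an image is at most $\dim Y$, it follows that $Y$ has only finitely many images of type $\mathrm{K3}^{[n]}$, $\mathrm{Kum}_n$, $\mathrm{OG6}$ or $\mathrm{OG10}$, all $n$ taken together.

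\subsection{Rigidity and descent}

The statements above are geometric, but our proofs of them are arithmetic. By a \emph{Calabi--Yau variety} we mean a simply connected smooth complex projective variety of positive dimension with trivial canonical bundle. This includes K3 surfaces and hyperk\"ahler varieties. We first show that a Calabi--Yau quotient of $Y$ is determined by two pieces of linear data on $Y$.

\begin{theorem}\label{thm:rigidity}
Let $Y$ be a smooth complex projective variety. For $i=1,2$, let $f_i\colon Y\to X_i$ be a surjective morphism onto a Calabi--Yau variety of dimension $n$, and let $H_i$ be an ample line bundle on $X_i$. Suppose that
\begin{enumerate}
\item $f_1^*H_1$ and $f_2^*H_2$ are numerically equivalent, and
\item the lines $f_1^*H^0(X_1,K_{X_1})$ and $f_2^*H^0(X_2,K_{X_2})$ in $H^0(Y,\Omega^n_Y)$ coincide.
\end{enumerate}
Then there is a unique isomorphism $\alpha\colon X_1\to X_2$ with $f_2=\alpha\circ f_1$.
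\end{theorem}

Both pieces of data are controlled by classes of algebraic cycles, and these classes span finite-dimensional $\QQ$-vector spaces. This gives a field of definition which does not depend on the quotient.

\begin{theorem}\label{thm:descent}
Let $K\subset\CC$ be a finitely generated field, and let $Y$ be a smooth projective geometrically connected variety over $K$. There is a finite extension $K'$ of $K$ in $\CC$ with the following property. For every Calabi--Yau variety $X$ and every surjective morphism $f\colon Y_\CC\to X$, there are a model $X_0$ of $X$ over $K'$ and a $K'$-morphism $Y_{K'}\to X_0$ whose base change to $\CC$ is $f$.
\end{theorem}

The cohomology of $X_0$ embeds into that of $Y_{K'}$, so it is unramified wherever $Y_{K'}$ has good reduction. Theorems \ref{thm:K3} and \ref{thm:HK} then follow from the cohomological form of the Shafarevich conjecture, which we recall in Section \ref{S5}. We also obtain the following analogue of a familiar property of homomorphisms of abelian varieties.

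\begin{corollary}\label{cor:field}
Let $K$ and $Y$ be as in Theorem \ref{thm:descent}, and let $X$ be a K3 surface over $K$. Then all surjective morphisms $Y_\CC\to X_\CC$ are defined over one finite extension of $K$.
\end{corollary}

\begin{remark}
The proof of Theorem \ref{thm:rigidity} combines Yau's theorem \cite{Yau} with a version, on a ramified cover, of Calabi's uniqueness theorem for K\"ahler metrics with prescribed volume form \cite{Calabi}. A related phenomenon, the rigidity of the diagonal of certain K3 surfaces in its numerical class, was studied by Lehmann and Ottem \cite{LO}.
\end{remark}

\subsection{Outline of paper}
Section \ref{S2} contains examples which delimit our results. We prove the rigidity theorem in Section \ref{S3} and the descent theorem in Section \ref{S4}. Targets of Kodaira dimension zero are treated in Section \ref{S5}, and properly elliptic surfaces in Section \ref{S6}. The remaining proofs are assembled in Section \ref{S7}. In Section \ref{S8} we state what our method leaves open.

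\begin{con}
The field $k$ is algebraically closed of characteristic zero. Varieties are integral, and K3 surfaces are smooth and projective. A hyperk\"ahler variety is a simply connected smooth projective variety whose space of global $2$-forms is spanned by a symplectic form. Numerical equivalence is denoted by $\equiv$.
\end{con}

\section{Three examples}\label{S2}

The examples in this section are over $\CC$.

\begin{example}[Euler number zero]\label{ex:isogeny}
Let $E$ be an elliptic curve and let $C$ be a smooth projective curve of positive genus. For every elliptic curve $E'$ isogenous to $E$, the surface $E'\times C$ is an image of $E\times C$. These surfaces have nef canonical bundle and $c_2=0$, and they fall into infinitely many isomorphism classes.
\end{example}

\begin{example}[Rational maps and singular targets]\label{ex:kummer}
Let $E$ be an elliptic curve without complex multiplication. Let $E_m$ be its quotient by a cyclic subgroup of order $m$, and put $A_m=E\times E_m$. The transcendental lattice of $A_m$ has rank three and discriminant $\pm 2m$. That of the Kummer K3 surface $X_m$ of $A_m$ therefore has discriminant $\pm 16m$, so the $X_m$ are pairwise non-isomorphic. All of them are rationally dominated by $E\times E$, and all the nodal surfaces $A_m/{\pm 1}$ are images of $E\times E$. Thus Theorem \ref{thm:K3} fails for rational maps, and it fails if nodes are allowed.
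\end{example}

\begin{example}[Infinitely many morphisms]\label{ex:maps}
Let $X\to\PP^1$ be a very general elliptic K3 surface with a section. Its singular fibres are irreducible nodal curves. The lattice $\NS(X)$ is the hyperbolic plane, so $\Aut(X)$ is finite. Choose a smooth very ample curve $C\subset X$ which is transverse to the singular fibres and contains a non-torsion point of a smooth fibre. Then $Y=X\times_{\PP^1}C$ is a smooth relatively minimal elliptic surface over $C$, and its tautological section has infinite order. Composing the projection $Y\to X$ with the translations by multiples of this section gives infinitely many surjective morphisms $Y\to X$. Thus Theorem \ref{thm:K3} cannot be obtained by showing that there are finitely many morphisms up to automorphisms of the target.
\end{example}

\section{Rigidity of Calabi--Yau quotients}\label{S3}

We begin with a standard way to reduce the dimension of the source.

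\begin{lemma}\label{lem:slice}
Let $Y$ be a projective variety of dimension $m\geq n$, and let $W\subset Y$ be an intersection of $m-n$ ample divisors. If $f\colon Y\to X$ is a surjective morphism and $\dim X=n$, then $f(W)=X$.
\end{lemma}
\begin{proof}
Every fibre of $f$ is projective of dimension at least $m-n$, so it meets $W$.
\end{proof}

The next lemma is the analytic input of the paper.

\begin{lemma}\label{lem:calabi}
Let $W$ be a compact connected complex manifold of dimension $n$. Let $\theta_1$ and $\theta_2$ be cohomologous smooth closed real $(1,1)$-forms which are positive definite on the complement $U$ of a proper analytic subset. If $\theta_2^n=c\,\theta_1^n$ for a constant $c$, then $\theta_1=\theta_2$.
\end{lemma}
\begin{proof}
Since $\int_W\theta_2^n=\int_W\theta_1^n>0$, we have $c=1$. At a point of $U$, let $\lambda_1,\dots,\lambda_n>0$ be the eigenvalues of $\theta_2$ with respect to $\theta_1$. Their product is $1$. By the inequality of arithmetic and geometric means,
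\[
\theta_1^{n-1}\wedge\theta_2=\frac{\lambda_1+\dots+\lambda_n}{n}\,\theta_1^n\ \geq\ \theta_1^n,
\]
with equality only if all $\lambda_j$ equal $1$. The two sides have the same integral over $W$. Hence $\theta_1=\theta_2$ on $U$, and by continuity on $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
Uniqueness holds because $f_1$ is surjective. Let $Z\subset X_1\times X_2$ be the image of $(f_1,f_2)$. By (1), the morphisms $f_1$ and $f_2$ contract the same curves. Every curve in $Z$ is the image of a curve in $Y$, so the projection $Z\to X_1$ contracts no curve. Thus $Z$ is irreducible of dimension $n$. It suffices to show that $Z$ contains the graph of an isomorphism.

Let $\sigma_i$ be a generator of $H^0(X_i,K_{X_i})$. By Yau's theorem \cite{Yau}, there is a K\"ahler form $\omega_i\in c_1(H_i)$ such that $\omega_i^n$ is a constant multiple of $\sigma_i\wedge\overline{\sigma_i}$. The associated metric is Ricci-flat, and it is real analytic in holomorphic coordinates \cite{DK}.

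Let $W\subset Y$ be a smooth connected complete intersection of very ample divisors with $\dim W=n$. By Lemma \ref{lem:slice}, the restrictions $g_i=f_i|_W$ are surjective, hence generically \'etale. Put $\theta_i=g_i^*\omega_i$. These forms are cohomologous by (1), and their top powers are proportional by (2). Lemma \ref{lem:calabi} gives
\[
g_1^*\omega_1=g_2^*\omega_2 .
\]

Choose a small connected open set $V\subset W$ on which $g_1$ and $g_2$ are open embeddings. Then $g_2\circ (g_1|_V)^{-1}\colon g_1(V)\to g_2(V)$ is a holomorphic isometry. An isometry between connected open subsets of two complete, connected, simply connected, real analytic Riemannian manifolds extends to an isometry of the manifolds \cite[Chapter~VI, \S6]{KN}. Let $\alpha\colon X_1\to X_2$ be this extension. It is real analytic, and holomorphic on a non-empty open set. It is therefore biholomorphic, and algebraic by Chow's theorem. Its graph is irreducible and has a non-empty Euclidean open subset contained in $Z$. Hence the graph lies in $Z$.
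\end{proof}

\section{Descent to a single field}\label{S4}

In this section $K$ and $Y$ are as in Theorem \ref{thm:descent}, we put $m=\dim Y$, and $\overline K$ is the algebraic closure of $K$ in $\CC$.

Every cycle on $Y_\CC$ or on $Y_\CC\times Y_\CC$ is algebraically equivalent to a cycle defined over $\overline K$. Since rational cohomology is finite-dimensional and $\NS(Y_\CC)$ is finitely generated, we can fix a finite extension $K'\subset\overline K$ of $K$ such that:
\begin{enumerate}
\item[(a)] the set $Y(K')$ is non-empty;
\item[(b)] every line bundle on $Y_\CC$ is numerically equivalent to one defined over $K'$;
\item[(c)] the class in $H^{2m}(Y_\CC\times Y_\CC,\QQ)$ of every cycle of codimension $m$ is a $\QQ$-linear combination of classes of cycles defined over $K'$.
\end{enumerate}
We show that this field has the required property.

\begin{lemma}\label{lem:line}
Let $f\colon Y_\CC\to X$ be a surjective morphism onto a smooth projective variety of dimension $n$. Then the subspace $f^*H^0(X,K_X)$ of $H^0(Y_{K'},\Omega^n)\otimes_{K'}\CC$ is defined over $K'$.
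\end{lemma}
\begin{proof}
Let $h$ be an ample class on $Y_\CC$. Consider the endomorphism
\[
\pi(x)=f^*f_*(h^{m-n}\cup x)
\]
of the Hodge structure $H^n(Y_\CC,\QQ)$. Its image lies in $f^*H^n(X,\QQ)$. By the projection formula, it acts on this subspace as multiplication by the positive number $f_*(h^{m-n})$. Therefore
\[
\pi\big(H^0(Y_\CC,\Omega^n)\big)=f^*H^0(X,K_X).
\]
The map $\pi$ is induced by the algebraic class $(f\times f)^*[\Delta_X]\cup \mathrm{pr}_1^*h^{m-n}$ of codimension $m$. By (c), it is a $\QQ$-linear combination of maps induced by cycles over $K'$. Such cycles act on the algebraic de Rham cohomology $H^n_{\mathrm{dR}}(Y_{K'}/K')$ and respect its Hodge filtration. So $\pi$ preserves $H^0(Y_{K'},\Omega^n)$, and the lemma follows.
\end{proof}

For $\tau\in\Aut(\CC)$, we denote base change along $\tau$ by a superscript $\tau$.

\begin{lemma}\label{lem:conjugate}
If $X$ is a Calabi--Yau variety, then so is $X^\tau$.
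\end{lemma}
\begin{proof}
The variety $X^\tau$ has trivial canonical bundle and trivial \'etale fundamental group. By the Beauville--Bogomolov decomposition \cite{Beauville}, its topological fundamental group is finitely generated and virtually abelian. This group is thus residually finite with trivial profinite completion, so it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:descent}]
Let $f\colon Y_\CC\to X$ be a surjective morphism onto a Calabi--Yau variety. Choose a very ample line bundle $H$ on $X$ and put $L=f^*H$.

Let $\tau\in\Aut(\CC/K')$. By Lemma \ref{lem:conjugate}, the morphism $f^\tau\colon Y_\CC\to X^\tau$ is again a surjection onto a Calabi--Yau variety. By (b), we have $(f^\tau)^*H^\tau=L^\tau\equiv L$. By Lemma \ref{lem:line}, we have
\[
(f^\tau)^*H^0(X^\tau,K_{X^\tau})=\tau\big(f^*H^0(X,K_X)\big)=f^*H^0(X,K_X).
\]
Theorem \ref{thm:rigidity} gives an isomorphism $\alpha_\tau\colon X\to X^\tau$ with $f^\tau=\alpha_\tau\circ f$. Since $f$ is surjective and $f^*\alpha_\tau^*H^\tau\equiv f^*H$, we get $\alpha_\tau^*H^\tau\equiv H$. As $X$ is simply connected, this means that
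\begin{equation}\label{eq:H}
\alpha_\tau^*H^\tau\cong H.
\end{equation}

In particular $L^\tau\cong L$ for all $\tau$. The fixed field of $\Aut(\CC/K')$ is $K'$, so $L$ defines a $K'$-point of the Picard scheme of $Y$. By (a), the bundle $L$ comes from a line bundle $L_0$ on $Y_{K'}$. Let
\[
V=f^*H^0(X,H)\subset H^0(Y_{K'},L_0)\otimes_{K'}\CC .
\]
This subspace does not depend on the identification of $L$ with $L_{0,\CC}$, which is unique up to a scalar. By \eqref{eq:H},
\[
\tau(V)=(f^\tau)^*H^0(X^\tau,H^\tau)=f^*H^0(X,\alpha_\tau^*H^\tau)=V .
\]
Hence $V=V_0\otimes_{K'}\CC$ for a subspace $V_0\subset H^0(Y_{K'},L_0)$. The linear system $V_0$ has no base points. Let $X_0$ be the image of the morphism from $Y_{K'}$ to projective space which it defines. After base change to $\CC$, this morphism is $f$ followed by the embedding of $X$ given by $|H|$. Thus $Y_{K'}\to X_0$ is a model of $f$.
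\end{proof}

\section{Targets of Kodaira dimension zero}\label{S5}

Let $R\subset\CC$ be a normal finitely generated $\ZZ$-algebra with fraction field $F$, and let $\ell$ be a prime number invertible in $R$. We say that a smooth projective variety $X$ over $F$ is \emph{unramified over $R$} if the Galois representation $H^2_{\text{\'et}}(X_{\overline F},\QQ_\ell)$ is unramified at every prime of height one of $R$.

We use the following form of the Shafarevich conjecture. It rests on Faltings's theorem \cite{Faltings} and the Kuga--Satake construction, and extends results of Andr\'e \cite{Andre} and She \cite{She}. It is essential for us that no polarization is fixed.

\begin{theorem}[Takamatsu \cite{Takamatsu}; Fu--Li--Takamatsu--Zou \cite{FLTZ}]\label{thm:shaf}
Let $R$, $F$ and $\ell$ be as above.
\begin{enumerate}
\item Up to $F$-isomorphism, only finitely many K3 surfaces over $F$ are unramified over $R$.
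\item Fix a deformation type with $b_2\geq5$. The hyperk\"ahler varieties over $F$ of this type which are unramified over $R$ fall into finitely many $\overline F$-isomorphism classes.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:unramified}
Let $K$, $Y$ and $K'$ be as in Theorem \ref{thm:descent}, and let $\ell$ be a prime number. There is a normal finitely generated $\ZZ[1/\ell]$-algebra $R$ with fraction field $K'$ such that every model $X_0$ given by Theorem \ref{thm:descent} is unramified over $R$.
\end{proposition}
\begin{proof}
Choose $R$ such that $Y_{K'}$ extends to a smooth projective scheme over $\Spec R$. By smooth and proper base change, $Y_{K'}$ is unramified over $R$. A surjective morphism of smooth projective varieties induces an injection on $\ell$-adic cohomology, by the projection formula used in Lemma \ref{lem:line}. As $Y_{K'}\to X_0$ is defined over $K'$, this injection is Galois equivariant. So $X_0$ is unramified over $R$.
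\end{proof}

\begin{corollary}\label{cor:zero}
Let $Y$ be a complex projective variety. Among the images of $Y$ there are only finitely many
\begin{enumerate}
\item K3 surfaces,
\item hyperk\"ahler varieties of a given deformation type with $b_2\geq 5$, and
\item Enriques surfaces.
\end{enumerate}
\end{corollary}
\begin{proof}
After resolving singularities, we may assume that $Y$ is smooth. It has a model over a finitely generated subfield of $\CC$. Statements (1) and (2) now follow from Theorem \ref{thm:descent}, Proposition \ref{prop:unramified} and Theorem \ref{thm:shaf}.

Let $Y\to X$ be a surjection onto an Enriques surface, and let $\widetilde X\to X$ be the K3 cover. A connected component of $Y\times_X\widetilde X$ is an \'etale cover of $Y$ of degree at most two which surjects onto $\widetilde X$. There are finitely many such covers of $Y$. By (1), there are finitely many possibilities for $\widetilde X$. A K3 surface has only finitely many Enriques quotients up to isomorphism \cite{Ohashi}, and (3) follows.
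\end{proof}

\section{Properly elliptic surfaces}\label{S6}

In Kodaira dimension one the canonical class controls the elliptic fibration, and the argument is geometric. We use Kodaira's classification of singular fibres and his canonical bundle formula \cite[Chapter~V]{BHPV}.

\begin{lemma}\label{lem:forms}
Let $N/F$ be a finite Galois extension of function fields of complex curves. Only finitely many curves of genus one over $F$ become isomorphic over $N$ to a given curve.
\end{lemma}
\begin{proof}
Let $G$ be the Galois group and let $r=|G|$. Fix one such curve $T$. The others are classified by $H^1(G,\Aut(T_N))$, and the translations form a normal subgroup of finite index in $\Aut(T_N)$. By twisting, it suffices to prove that $H^1(G,P)$ is finite for $P=E(N)$, where $E$ is any elliptic curve over $F$.

By the Lang--N\'eron theorem, $P$ is an extension of a finitely generated group by a divisible group. Hence $P/rP$ is finite, and so is $P[r]$. The maps
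\[
H^1(G,P)\xrightarrow{\ r\ }H^1(G,rP)\longrightarrow H^1(G,P)
\]
therefore have finite kernels. Their composite is zero, so $H^1(G,P)$ is finite.
\end{proof}

\begin{proposition}\label{prop:elliptic}
Let $Y$ be a smooth complex projective surface. Only finitely many minimal surfaces $X$ with $\kappa(X)=1$ and $c_2(X)>0$ are images of $Y$.
\end{proposition}
\begin{proof}
Fix a smooth very ample curve $A\subset Y$. Let $f\colon Y\to X$ be a surjection onto such a surface, let $\varphi\colon X\to B$ be the elliptic fibration, and let $\Phi$ be a fibre of $\varphi$. In what follows, ``bounded'' and ``finitely many'' refer to all pairs $(X,f)$ at once.

\emph{Step 1: the induced fibration on $Y$.}
Let $m_i$ be the multiplicities of the multiple fibres. Then $K_X\equiv\delta\Phi$, where
\[
\delta=2g(B)-2+\chi(\mathcal O_X)+\sum_i\Big(1-\frac1{m_i}\Big)>0 .
\]
Since $\chi(\mathcal O_X)=c_2(X)/12$ is a positive integer, we have $\delta\geq 1/6$. The ramification divisor $K_Y-f^*K_X$ is effective, so
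\begin{equation}\label{eq:bound}
A\cdot f^*\Phi\leq 6\,A\cdot K_Y .
\end{equation}
Effective divisors of bounded degree lie in finitely many numerical classes. Let $Y\xrightarrow{\psi}B'\to B$ be the Stein factorization of $\varphi\circ f$. The fibration $\psi$ is determined by the curves it contracts, hence by the class of $f^*\Phi$. We may therefore fix $\psi$. By \eqref{eq:bound}, the degree of $B'\to B$ is bounded.

The curve $A$ dominates $B'$, so that $\CC(B)\subset\CC(B')\subset\CC(A)$. Let $T$ be the generic fibre of $\varphi$. Let $S$ be the base change to $\CC(A)$ of the generic fibre of $\psi$, and let $J$ be its Jacobian. The curve $S$ has a rational point and dominates $T_{\CC(A)}$. Thus $E=T_{\CC(A)}$ is an elliptic curve and a quotient of $J$, and it lies in one of finitely many isogeny classes. We may therefore fix a finite extension $M$ of $\CC(A)$ such that $E_M$ is constant whenever $E$ is isotrivial. Let $D$ be the smooth projective curve with function field $M$. The map $D\to B$ has bounded degree and lifts to $X$.

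\emph{Step 2: there are finitely many possibilities for $E_M$.}
Suppose that $E$ is not isotrivial. A cyclic isogeny of degree $r$ from $E_M$ gives a non-constant map from $D$ to the modular curve $X_0(r)$. The genus of $X_0(r)$ tends to infinity with $r$, so $r$ is bounded. Hence each isogeny class in question is finite.

Suppose that $E$ is isotrivial. We have to show that $j(E)\in\CC$ takes finitely many values. Since $c_2(X)>0$ and $j$ has no poles, $\varphi$ has a fibre of additive type. If this fibre is irreducible, then it has type $\mathrm{II}$ and $j(E)=0$. Otherwise it has a component $\Theta$ with $\Theta^2=-2$. By \eqref{eq:bound}, the effective divisor $f^*\Theta$ lies in one of finitely many numerical classes. As $(f^*\Theta)^2=-2\deg f$, the degree of $f$ is bounded, and so is the degree of $S\to E$. The pull-back map $E\to J$ then has a kernel of bounded order, and its image has bounded degree with respect to the theta divisor. There are finitely many abelian subvarieties of bounded degree in $J$, so $j(E)$ takes finitely many values.

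\emph{Step 3: there are finitely many possibilities for the subfield $\CC(B)\subset M$.}
If $E$ is not isotrivial, this follows from Step 2, because $\CC(B)$ is an intermediate field of the finite extension $M/\CC(j(E))$.

Suppose that $E$ is isotrivial. For $b\in B$, let $e_b$ be the Euler number of the fibre over $b$. If this fibre has smooth support, then $e_b=0$, and we let $n_b$ be its multiplicity. Otherwise we let $n_b$ be the order of the local monodromy. The possibilities in the second case are
\[
\begin{array}{c|ccccccc}
 &\mathrm{II}&\mathrm{III}&\mathrm{IV}&\mathrm{I}_0^*&\mathrm{IV}^*&\mathrm{III}^*&\mathrm{II}^*\\ \hline
e_b&2&3&4&6&8&9&10\\
n_b&6&4&3&2&3&4&6
\end{array}
\]
and each of them satisfies $e_b/12\leq 1-1/n_b$. Since $12\chi(\mathcal O_X)=\sum_b e_b$, we obtain
\begin{equation}\label{eq:hyp}
2g(B)-2+\sum_b\Big(1-\frac1{n_b}\Big)\geq\delta>0 .
\end{equation}

Every ramification index of $D\to B$ over $b$ is divisible by $n_b$. For a multiple fibre this holds because $D\to B$ lifts to $X$. For an additive fibre it holds because $E_M$ is constant. It follows that the $n_b$ are bounded. By the Riemann--Hurwitz formula, the left side of \eqref{eq:hyp} is at most $2g(D)-2$. So the hyperbolic orbifold $(B,(n_b))$ has one of finitely many signatures.

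Its orbifold fundamental group has a torsion-free normal subgroup whose index is finite and depends only on the signature. This gives a Galois cover $B_1\to B$ of bounded degree, with ramification index exactly $n_b$ over each $b$, and with $g(B_1)\geq 2$. Let $D_1$ be the normalization of a component of $D\times_BB_1$. By Abhyankar's lemma, $D_1\to D$ is \'etale. Its degree is bounded, so we may fix the cover $D_1\to D$. By the theorem of de Franchis and Severi, there are finitely many possibilities for the subfield $\CC(B_1)\subset\CC(D_1)$. Finally, $\CC(B)$ is the fixed field of a subgroup of the finite group $\Aut(B_1)$.

\emph{Step 4: conclusion.}
By Steps 2 and 3 we may fix $\CC(B)\subset M$ and $T_M=E_M$. Applying Lemma \ref{lem:forms} to a Galois closure of $M$ over $\CC(B)$, we find finitely many possibilities for $T$. The minimal surface $X$ is determined by its function field, hence by $T$.
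\end{proof}

\section{Proofs of main results}\label{S7}

Theorems \ref{thm:rigidity} and \ref{thm:descent} were proved in Sections \ref{S3} and \ref{S4}. We now deduce the other statements of the introduction.

\begin{proof}[Proof of Theorems \ref{thm:K3} and \ref{thm:surfaces}]
The first theorem is a special case of the second. Suppose that there are surjections $Y\to X_i$ onto an infinite sequence of pairwise non-isomorphic surfaces as in Theorem \ref{thm:surfaces}. They are all defined over a countable algebraically closed subfield $k_0\subset k$, which we embed in $\CC$. Projective varieties over $k_0$ which become isomorphic over $\CC$ are isomorphic over $k_0$. We may therefore assume that $k=\CC$. By resolution of singularities and Lemma \ref{lem:slice}, we may also assume that $Y$ is a smooth surface.

By the classification of surfaces \cite{BHPV}, each $X_i$ is a K3 surface, an Enriques surface, a minimal surface with $\kappa=1$ and $c_2>0$, or a minimal surface of general type. Only finitely many $X_i$ are of the first two kinds, by Corollary \ref{cor:zero}. The same holds for the third kind by Proposition \ref{prop:elliptic}. It holds for the fourth by Theorem \ref{thm:IS} and the uniqueness of minimal models of surfaces. This is a contradiction.
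\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HK}]
See Corollary \ref{cor:zero}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:field}]
By Theorem \ref{thm:descent}, every surjection $Y_\CC\to X_\CC$ is the base change of a $K'$-morphism $Y_{K'}\to X_0$, followed by an isomorphism $X_{0,\CC}\to X_\CC$. By Proposition \ref{prop:unramified} and Theorem \ref{thm:shaf}(1), we can take $X_0$ from a finite list of K3 surfaces over $K'$. K3 surfaces have no non-zero vector fields, so all isomorphisms between these surfaces and $X$ are defined over $\overline K$. The group $\Aut(X_\CC)$ is finitely generated \cite{Sterk}. Choose a finite extension of $K'$ over which a finite set of generators is defined, together with one isomorphism $X_{0,\CC}\to X_\CC$ for each $X_0$ in the list. Every surjection $Y_\CC\to X_\CC$ is defined over this field.
\end{proof}

\section{Conjectures related to Severi's problem}\label{S8}

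Theorem \ref{thm:descent} holds for all Calabi--Yau varieties, but we can deduce finiteness from it only when a result such as Theorem \ref{thm:shaf} is available. In particular, we do not prove the following statement, even for threefolds.

\begin{conjecture}\label{conj:CY}
Only finitely many Calabi--Yau varieties are images of a given complex projective variety.
\end{conjecture}

Proposition \ref{prop:unramified} and its proof apply to cohomology in every degree. Thus Conjecture \ref{conj:CY} would follow from a cohomological Shafarevich conjecture for unpolarized Calabi--Yau varieties with given Betti numbers.

Our argument also gives no bound on the degrees of the morphisms. In Example \ref{ex:maps} there are infinitely many morphisms, but they all have the same degree.

\begin{conjecture}
The degrees of the surjective morphisms from a given projective surface onto K3 surfaces are bounded.
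\end{conjecture}

By Theorem \ref{thm:K3}, it is enough to prove this for one K3 surface at a time.

\end{document}
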